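\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dq}{D_{\operatorname{Qcoh}}}
\newcommand{\gen}[2]{\overline{\langle #1\rangle}_{#2}}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title[Telescopes, Rouquier dimension, noncommutative algebras]{Telescopes and Rouquier dimension \\ for noncommutative algebras over schemes}
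\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{derived categories, strong generators, Rouquier dimension, sheaves of algebras}
\subjclass[2020]{14A22 (primary), 14F08, 16E35, 18G80}

\begin{document}

\begin{abstract}
    This note gives a short proof of a theorem of De Deyn, Lank and Manali Rahul: the derived category of a quasi-coherent algebra over a quasi-compact separated scheme has a perfect strong $\oplus$-generator exactly when the algebra has finite global dimension on an affine open cover. Approximability, on which the earlier proofs rest, is replaced by one explicit mapping cone. The argument needs the scheme to be only quasi-compact and quasi-separated. In particular, it reproves Neeman's solution of the Bondal--Van den Bergh conjecture and removes its separatedness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note is about passing from local to global in the generation of derived categories. An object $G$ of a triangulated category is a \textit{strong generator}, in the sense of \cite{BVdB}, if every object can be built from it using shifts, finite coproducts, direct summands and a uniformly bounded number of cones. Having one is the same as having finite \textit{Rouquier dimension}. If all small coproducts are allowed, one speaks of a \textit{strong $\oplus$-generator}. See Section~\ref{sec:generation} for the definitions.

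Over a ring, the link between strong generation and global dimension is elementary and goes back to Kelly \cite{Kelly}. Over a scheme, the difficulty is to glue the affine statements, because pushforward along an open immersion does not preserve perfect complexes. We show that this gluing can be done directly.

\subsection{Regularity}
\label{sec:intro_regularity}

Bondal and Van den Bergh proved that $\perf(X)$ has a strong generator when $X$ is a smooth variety, and conjectured a version for regular Noetherian schemes. Neeman \cite[Theorem 0.5]{Neeman21} proved this for quasi-compact separated schemes covered by spectra of rings of finite global dimension. Jatoba \cite{Jatoba} extended the result to certain schemes admitting a separator. De Deyn, Lank and Manali Rahul then treated sheaves of algebras: for separated $X$, the following is their main result \cite[Theorem A]{DLM}.

\begin{introthm}\label{introthm:main}(see Theorem~\ref{thm:main})
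    For a quasi-coherent algebra $\A$ over a quasi-compact quasi-separated scheme $X$, these conditions are equivalent:
    \begin{enumerate}
        \item $\Dq(\A)$ has a perfect strong $\oplus$-generator.
        \item $\Dq(\A|_U)$ has a perfect strong $\oplus$-generator whenever $U\subseteq X$ is affine open.
        \item The global dimension of $\A(U)$ is finite whenever $U\subseteq X$ is affine open.
        \item The global dimension of every $\A(U_k)$ is finite for some affine open cover $X=U_1\cup\dots\cup U_m$.
    \end{enumerate}
    When they hold, the Rouquier dimension of $\perf(\A)$ is finite.
\end{introthm}

The substance is $(4)\implies(1)$. The proof in \cite{DLM} follows Neeman's and has four stages. It starts from the approximability of $\Dq(X)$. It transfers approximability to $\Dq(\A)$. It uses this to bound pushforwards of perfect complexes along open immersions. Finally, it runs a Mayer--Vietoris induction. The first stage is the technical core of \cite{Neeman21}, where it is obtained by Noetherian approximation and a reduction to the quasi-projective case. Every proof known to us, even for $\A=\OO_X$ in this generality, depends on it. This includes the axiomatic treatment \cite{DLM25}, which takes the bound on pushforwards \cite[Theorem 6.2]{Neeman21} as an input.

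Our proof omits the first three stages. It uses no $t$-structures, no Noetherian or projective reductions, and not even the existence of a compact generator for $\Dq(X)$. Beyond the basic properties of derived functors, its one geometric input is the theorem of Thomason and Trobaugh on extending perfect complexes and their morphisms (Theorem~\ref{thm:TT}). Their localization theory is also used in the earlier proofs.

\subsection{Gluing}
\label{sec:intro_gluing}

We deduce Theorem~\ref{introthm:main} from the following local-to-global principle, whose proof occupies Section~\ref{sec:key}.

\begin{introthm}\label{introthm:gluing}(see Theorem~\ref{thm:gluing})
    Given a finite affine open cover $X=U_1\cup\dots\cup U_m$ of a quasi-separated scheme, there are $H\in\perf(X)$ and $N\geq 1$ such that
    \begin{displaymath}
        F|_{U_k}\in\gen{G|_{U_k}}{n}\ \text{ for all $k$}\quad\implies\quad F\in\gen{H\otimes G}{Nn}
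    \end{displaymath}
    for every quasi-coherent algebra $\A$, all $F,G\in\Dq(\A)$ and all $n\geq 1$.
\end{introthm}

Here is the idea. On an affine open $U=\Spec R$, the localization $R_f$ is the cone of the `telescope' map $1-fz\colon R[z]\to R[z]$. The function $f$ need not extend to $X$, but it is a fraction $t/s$ of two maps $s,t\colon P\to\OO_X$ with $P$ perfect. Clearing the denominator gives a map $s-tz$ that is defined on all of $X$. Its cone extends $R_f$ and is visibly built from $P$ and $\OO_X$ by coproducts and one cone. We do not know what this cone looks like outside $U$, and we do not need to, since that part of $X$ is covered by the induction hypothesis.

The other ingredients are borrowed. Telescopes, and tensor products of the complexes $R\to R_f$, are classical tools in local cohomology \cite{GM,BN}. They appear, on the affine piece only, in the proof of \cite[Proposition 4.8]{DLM}, which adapts \cite[Theorem 6.2]{Neeman21}. Adding one affine open at a time and extending perfect complexes is the method by which compact generators are constructed in \cite{Neeman96,BVdB}. Working with small coproducts and returning to compact objects at the end is due to \cite{BVdB}. To our knowledge, what is new is to form the telescope on $X$ from a fraction and to glue with it.

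\subsection{Notation}
\label{sec:intro_notation}

Throughout, $X$ is a quasi-compact quasi-separated scheme and $\A$ is a quasi-coherent $\OO_X$-algebra (so $\OO_X$ acts centrally). Modules are right modules, and global dimension is taken on the same side.
\begin{enumerate}
    \item $D(\A)$ is the derived category of sheaves of $\A$-modules, and $\Dq(\A)$ consists of its objects with quasi-coherent cohomology.
    \item $\perf(\A)$ consists of the \textbf{perfect} objects, those locally isomorphic to a bounded complex of direct summands of finite free $\A$-modules.
    \item $D(X)$, $\Dq(X)$ and $\perf(X)$ refer to the case $\A=\OO_X$.
    \item $\otimes$ always means the derived tensor product over the \emph{commutative} structure sheaf.
\end{enumerate}

\section{Generation}
\label{sec:generation}

This section and the next collect standard material, and the expert can go straight to Section~\ref{sec:key}. Let $\mathcal{T}$ be a triangulated category with small coproducts.

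\begin{definition}(\cite{BVdB,Rouquier})
    Let $G$ be an object of $\mathcal{T}$.
    \begin{enumerate}
        \item $\gen{G}{1}$ consists of the direct summands of small coproducts of shifts of $G$.
        \item $\gen{G}{n+1}$ consists of the direct summands of those $E$ that fit in a distinguished triangle $E'\to E\to E''\to E'[1]$ with $E'\in\gen{G}{1}$ and $E''\in\gen{G}{n}$.
        \item $G$ is a \textbf{strong $\oplus$-generator} if $\mathcal{T}=\gen{G}{n}$ for some $n$.
    \end{enumerate}
    Using only finite coproducts defines $\langle G\rangle_n$, in any triangulated category. Such a category has \textbf{finite Rouquier dimension} if it equals $\langle G\rangle_n$ for some $G$ and $n$.
\end{definition}

Each $\gen{G}{n}$ is closed under shifts, small coproducts and direct summands.

\begin{lemma}\label{lem:rules}
    Let $G,G'\in\mathcal{T}$ and $a,b\geq1$.
    \begin{enumerate}
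        \item If two terms of a distinguished triangle lie in $\gen{G}{a}$ and $\gen{G}{b}$ respectively, the third lies in $\gen{G}{a+b}$.
        \item If $G'\in\gen{G}{b}$, then $\gen{G'}{a}\subseteq\gen{G}{ab}$.
        \item An exact functor $\Phi$ that preserves small coproducts sends $\gen{G}{a}$ into $\gen{\Phi(G)}{a}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Part (1) comes from the octahedral axiom, see \cite[\S 2.2]{BVdB}. Parts (2) and (3) follow by induction on $a$.
\end{proof}

\begin{lemma}(\cite[Proposition 2.2.4]{BVdB})\label{lem:small}
    If $G$ is compact, then every compact object of $\gen{G}{n}$ lies in $\langle G\rangle_n$.
\end{lemma}

The case of a ring is well known \cite{Kelly,Christensen,Rouquier}. We include the argument for completeness.

\begin{lemma}\label{lem:ring}
    A ring $\Lambda$ has global dimension less than $n$ if, and only if, $D(\Lambda)=\gen{\Lambda}{n}$.
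\end{lemma}

\begin{proof}
    We first show that a complex $M$ lies in $\gen{\Lambda}{n}$ if every $H^k(M)$ has projective dimension less than $n$. Choose surjections $L^k\to H^k(M)$ from projective modules, taking the identity maps if $n=1$. Lift them to a map $\bigoplus_k L^k[-k]\to M$, whose source is in $\gen{\Lambda}{1}$. If $n=1$ this is a quasi-isomorphism. Otherwise the cohomology modules of its cone have projective dimension less than $n-1$, and we conclude by induction.

    Conversely, let $g_1,\dots,g_n$ be composable maps that vanish on cohomology. Then $\Hom(E,g_n\cdots g_1)=0$ for $E\in\gen{\Lambda}{n}$. This is clear for $n=1$. In general, given a triangle $E'\to E\to E''\to E'[1]$ with $E'\in\gen{\Lambda}{1}$ and $E''\in\gen{\Lambda}{n-1}$, any map out of $E$ factors through $E''$ once it is composed with $g_1$, so induction applies.

    Now suppose $D(\Lambda)=\gen{\Lambda}{n}$. Take a module $M=\Omega^0$ and exact sequences $0\to\Omega^{k+1}\to L_k\to\Omega^k\to0$ with $L_k$ free. By the above, the composite $M\to\Omega^1[1]\to\dots\to\Omega^n[n]$ of the connecting maps is zero. Under the dimension-shifting isomorphism $\Ext^n(M,\Omega^n)\cong\Ext^1(\Omega^{n-1},\Omega^n)$, this says that the sequence with $k=n-1$ splits. So $\Omega^{n-1}$ is projective.
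\end{proof}

\section{Algebras over schemes}
\label{sec:algebras}

We use two basic facts about schemes. First, $\Dq(\Spec R)\simeq D(R)$, compatibly with $\otimes$ \cite[Tags 06Z0, 08DX]{Stacks}. Second, derived pushforward along a quasi-compact quasi-separated morphism preserves $\Dq$ and commutes with small coproducts there \cite[Tags 08D5, 08DZ]{Stacks}.

These pass to $\A$ through the forgetful functor $D(\A)\to D(X)$, which preserves coproducts and detects isomorphisms and quasi-coherence. For $E\in\Dq(X)$ and $F\in\Dq(\A)$, the object $E\otimes F\in\Dq(\A)$ is computed with a $K$-flat resolution of $E$. This product is associative, and is exact and preserves coproducts in each variable. It commutes with restriction to opens and with the forgetful functor. If $E$ is perfect, then so is $E\otimes\A$. The functor $-\otimes\A\colon D(X)\to D(\A)$ is left adjoint to the forgetful functor, so that
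\begin{equation}\label{eq:sections}
    \Hom(\A,F[k])=H^k(X,F).
\end{equation}

\begin{lemma}\label{lem:basics}
    Let $j\colon V\to X$ be the inclusion of a quasi-compact open.
    \begin{enumerate}
        \item $\RR j_\ast$ gives a functor $\Dq(\A|_V)\to\Dq(\A)$ that preserves small coproducts.
        \item $(\RR j_\ast E)|_V\cong E$, and the unit $F\to\RR j_\ast(F|_V)$ is an isomorphism over $V$. If $U\subseteq X$ is open and $E|_{U\cap V}=0$, then $(\RR j_\ast E)|_U=0$.
        \item Perfect objects are compact in $\Dq(\A)$.
        \item If $X$ is affine and $\Lambda=\A(X)$, then $M\mapsto\widetilde{M}$ is an equivalence $D(\Lambda)\to\Dq(\A)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) Restriction commutes with $-\otimes\A$. Passing to right adjoints, $\RR j_\ast$ commutes with the forgetful functor, and the claim reduces to the one for schemes.

    (2) Restriction to an open preserves $K$-injective complexes. Hence $(\RR j_\ast E)|_U$ is the derived pushforward of $E|_{U\cap V}$ to $U$, for every open $U$.

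    (3) By \eqref{eq:sections}, $\A|_W$ is compact for every quasi-compact open $W$. Hence so is any bounded complex of summands of finite free $\A|_W$-modules. A perfect object has this form on each member of a cover by quasi-compact opens $W_1,\dots,W_m$. Now induct on $m$, using the Mayer--Vietoris sequence for $\Hom$ and the five lemma. This works because both $W_1\cup\dots\cup W_{m-1}$ and its intersection with $W_m$ are covered by $m-1$ such opens.

    (4) Here \eqref{eq:sections} equals $\Gamma(X,\mathcal{H}^k(F))$. So $\A$ is a compact generator, and the functor is bijective on each $\Hom(\Lambda,M[k])$. As it is exact and preserves coproducts, it is fully faithful. Its image is then a localizing subcategory containing $\A$, hence is everything.
\end{proof}

The following is needed only for $\OO_X$-modules.

\begin{theorem}(Thomason--Trobaugh \cite[5.2.2 and 5.2.3]{TT})\label{thm:TT}
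    Let $U\subseteq X$ be a quasi-compact open.
    \begin{enumerate}
        \item Every $E\in\perf(U)$ is a direct summand of the restriction of a perfect complex on $X$. (Indeed, $E\oplus E[1]$ extends.)
        \item Let $E,E'\in\perf(X)$ and $f\colon E|_U\to E'|_U$. There are $P\in\perf(X)$ and maps $s\colon P\to E$ and $t\colon P\to E'$ such that $s|_U$ is an isomorphism and $t|_U=f\circ s|_U$.
    \end{enumerate}
\end{theorem}

\section{Key ingredients}
\label{sec:key}

This section proves Theorem~\ref{introthm:gluing}. We begin by extending the telescope from an affine open to $X$.

\begin{lemma}\label{lem:telescope}
    Let $U=\Spec R$ be an affine open of $X$ and let $f\in R$. There are $P\in\perf(X)$, an object $T\in\gen{\OO_X\oplus P}{2}$, and a map $\OO_X\to T$ whose restriction to $U$ is the localization map $R\to R_f$.
\end{lemma}

\begin{proof}
    Apply Theorem~\ref{thm:TT}(2) to $f\colon\OO_U\to\OO_U$ to get $s,t\colon P\to\OO_X$. Write $\iota_k\colon\OO_X\to\bigoplus_{k\geq0}\OO_X$ for the $k$-th inclusion, and set
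    \begin{displaymath}
        T:=\operatorname{cone}\Big(\bigoplus_{k\geq0}P\xrightarrow{\ (\iota_k s-\iota_{k+1}t)_k\ }\bigoplus_{k\geq0}\OO_X\Big)\in\gen{\OO_X\oplus P}{2}.
    \end{displaymath}
    Let $\OO_X\to T$ be induced by $\iota_0$. Over $U$, identify $P$ with $\OO_U$ by means of $s$. The displayed map becomes multiplication by $1-fz$ on $R[z]$, and $\iota_0$ becomes the inclusion of the constants. This multiplication is injective, as one sees from lowest-degree terms, and its cokernel is $R[z]/(1-fz)=R_f$.
\end{proof}

\begin{example}
    On $X=\mathbb{P}^1$ with homogeneous coordinates $s$ and $t$, take $U=\{s\neq0\}$, $f=t/s$ and $P=\OO(-1)$. Then $T$ is the pushforward of the structure sheaf of $\{t\neq 0\}$. In general $T$ depends, outside $U$, on the choices made.
\end{example}

\begin{lemma}\label{lem:triangle}
    Let $X=U\cup V$ with $U$ affine open and $V$ quasi-compact open. There are $H\in\perf(X)$, an integer $c\geq1$, and a distinguished triangle $Q\to\OO_X\to T\to Q[1]$ with $Q,T\in\gen{H}{c}$ such that
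    \begin{enumerate}
        \item $Q|_{U\cap V}=0$,
        \item $T\otimes C=0$ for every $C\in\Dq(X)$ with $C|_V=0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Write $U=\Spec R$. As $X$ is quasi-separated, $U\cap V$ is the union of finitely many principal opens $\Spec R_{f_1},\dots,\Spec R_{f_r}$. We may take $r\geq 1$ by allowing $f_1=0$. Apply Lemma~\ref{lem:telescope} to each $f_k$ to get $P_k$ and a distinguished triangle
    \begin{displaymath}
        Q_k\xrightarrow{q_k}\OO_X\to T_k\to Q_k[1],\qquad Q_k\in\gen{\OO_X\oplus P_k}{3}.
    \end{displaymath}
    Put $Q:=Q_1\otimes\dots\otimes Q_r$, and let $T$ be the cone of $q:=q_1\otimes\dots\otimes q_r\colon Q\to\OO_X$. Put $H:=\bigotimes_k(\OO_X\oplus P_k)$. Lemma~\ref{lem:rules}, applied to one tensor factor at a time, gives $Q\in\gen{H}{3^r}$. So $c:=3^r+1$ will do.

    Since $Q_k$ vanishes on $\Spec R_{f_k}$, we have (1). For (2), suppose $C|_V=0$. Then $T_k\otimes C$ vanishes on $V$. On $U$ it is the localization of $C|_U$ at $f_k$, which vanishes because $\Spec R_{f_k}\subseteq V$. Thus each $q_k\otimes C$ is an isomorphism. Hence so is $q\otimes C$, which is the composite of the maps $Q_1\otimes\dots\otimes Q_{k-1}\otimes(q_k\otimes C)$.
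\end{proof}

\begin{proposition}\label{prop:two_opens}
    Let $U$, $V$, $H$ and $c$ be as in Lemma~\ref{lem:triangle}, and let $F,G\in\Dq(\A)$. If $F|_U\in\gen{G|_U}{n}$ and $F|_V\in\gen{G|_V}{n}$, then $F\in\gen{H\otimes G}{2cn}$.
\end{proposition}

\begin{proof}
    Let $i\colon U\to X$ and $j\colon V\to X$ be the inclusions. For every $E\in\Dq(\A)$, the units of adjunction give isomorphisms
    \begin{align}
        Q\otimes E&\cong\RR i_\ast(Q|_U\otimes E|_U)\oplus\RR j_\ast(Q|_V\otimes E|_V),\label{eq:Q}\\
        T\otimes E&\cong T\otimes\RR j_\ast(E|_V).\label{eq:T}
    \end{align}
    Indeed, as $Q|_{U\cap V}=0$, Lemma~\ref{lem:basics}(2) shows that over $U$ the second summand in \eqref{eq:Q} vanishes and the map to the first is an isomorphism. Over $V$ the roles are exchanged. For \eqref{eq:T}, the cone of $E\to\RR j_\ast(E|_V)$ vanishes on $V$, so $T\otimes-$ kills it by Lemma~\ref{lem:triangle}(2).

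    The three functors $\RR i_\ast(Q|_U\otimes-)$, $\RR j_\ast(Q|_V\otimes-)$ and $T\otimes\RR j_\ast(-)$ are exact and preserve coproducts. Apply them to the hypotheses, using Lemma~\ref{lem:rules}(3). By \eqref{eq:Q} and \eqref{eq:T}, for $E=F$ and for $E=G$, we get
    \begin{displaymath}
        Q\otimes F\in\gen{Q\otimes G}{n}\qquad\text{and}\qquad T\otimes F\in\gen{T\otimes G}{n}.
    \end{displaymath}
    Since $Q$ and $T$ lie in $\gen{H}{c}$, both $Q\otimes G$ and $T\otimes G$ lie in $\gen{H\otimes G}{c}$. Therefore $Q\otimes F$ and $T\otimes F$ lie in $\gen{H\otimes G}{cn}$. The triangle $Q\otimes F\to F\to T\otimes F\to (Q\otimes F)[1]$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:gluing}
    Let $X=U_1\cup\dots\cup U_m$ be an affine open cover. There are $H\in\perf(X)$ and $N\geq1$, independent of $\A$, with the following property. If $F,G\in\Dq(\A)$ and $n\geq 1$ satisfy $F|_{U_k}\in\gen{G|_{U_k}}{n}$ for all $k$, then $F\in\gen{H\otimes G}{Nn}$.
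\end{theorem}

\begin{proof}
    We induct on $m$. For $m=1$, take $H=\OO_X$ and $N=1$. For $m>1$, put $U:=U_m$ and $V:=U_1\cup\dots\cup U_{m-1}$, and let $H_V$ and $N_V$ be given by the induction hypothesis on $V$. By Theorem~\ref{thm:TT}(1), $H_V$ is a summand of $H'|_V$ for some $H'\in\perf(X)$. Enlarge $H'$ so that it has $\OO_X$ as a summand. With $G':=H'\otimes G$ we then have
    \begin{displaymath}
        F|_U\in\gen{G'|_U}{N_Vn}\qquad\text{and}\qquad F|_V\in\gen{G'|_V}{N_Vn}.
    \end{displaymath}
    Let $H''$ and $c$ be given by Lemma~\ref{lem:triangle} for $X=U\cup V$. By Proposition~\ref{prop:two_opens}, the pair $H:=H''\otimes H'$ and $N:=2cN_V$ has the required property.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Regularity}
\label{sec:applications_regularity}

Theorem~\ref{introthm:main} now follows from the case of a ring.

\begin{theorem}\label{thm:main}
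    For a quasi-coherent algebra $\A$ over a quasi-compact quasi-separated scheme $X$, these conditions are equivalent:
    \begin{enumerate}
        \item $\Dq(\A)$ has a perfect strong $\oplus$-generator.
        \item $\Dq(\A|_U)$ has a perfect strong $\oplus$-generator whenever $U\subseteq X$ is affine open.
        \item The global dimension of $\A(U)$ is finite whenever $U\subseteq X$ is affine open.
        \item The global dimension of every $\A(U_k)$ is finite for some affine open cover $X=U_1\cup\dots\cup U_m$.
    \end{enumerate}
    When they hold, the Rouquier dimension of $\perf(\A)$ is finite.
\end{theorem}

\begin{proof}
    $(1)\implies(2)$. Restriction to $U$ is exact and preserves coproducts and perfect objects. It is essentially surjective by Lemma~\ref{lem:basics}(1) and (2). Apply Lemma~\ref{lem:rules}(3).

    $(2)\implies(3)$. Put $\Lambda:=\A(U)$. By Lemma~\ref{lem:basics}(3) and (4), $D(\Lambda)$ has a compact strong $\oplus$-generator. A compact object of $D(\Lambda)$ is isomorphic to a bounded complex of finitely generated projective modules, so it lies in some $\gen{\Lambda}{b}$. Hence $D(\Lambda)=\gen{\Lambda}{n}$ for some $n$, and Lemma~\ref{lem:ring} applies.

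    $(3)\implies(4)$. This holds because $X$ is quasi-compact.

    $(4)\implies(1)$. Choose $n\geq 1$ larger than the global dimension of each $\A(U_k)$. By Lemmas~\ref{lem:ring} and \ref{lem:basics}(4), $\Dq(\A|_{U_k})=\gen{\A|_{U_k}}{n}$ for all $k$. Theorem~\ref{thm:gluing} with $G=\A$ gives
    \begin{displaymath}
        \Dq(\A)=\gen{H\otimes\A}{Nn},
    \end{displaymath}
    and $H\otimes\A$ is perfect.

    Finally, perfect objects are compact by Lemma~\ref{lem:basics}(3). So the last display and Lemma~\ref{lem:small} give $\perf(\A)=\langle H\otimes\A\rangle_{Nn}$.
\end{proof}

\subsection{Regular schemes}
\label{sec:applications_schemes}

The commutative case gives the Bondal--Van den Bergh conjecture with no separatedness assumption.

\begin{corollary}
    If $X$ is a regular Noetherian scheme of finite Krull dimension, then $\perf(X)$ has a strong generator.
\end{corollary}

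\begin{proof}
    A Noetherian scheme is quasi-compact and quasi-separated, and the global dimension of a regular Noetherian ring equals its Krull dimension. Apply Theorem~\ref{thm:main} to $\A=\OO_X$.
\end{proof}

\begin{thebibliography}{DLMR25}

\bibitem[BN93]{BN}
M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[BVdB03]{BVdB}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Chr98]{Christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[DLMR24]{DLM}
T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{Approximability and Rouquier dimension for noncommutative algebras over schemes}, arXiv:2408.04561.

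\bibitem[DLMR25]{DLM25}
T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{Descending strong generation in algebraic geometry}, arXiv:2502.08629.

\bibitem[GM92]{GM}
J.~P.~C. Greenlees and J.~P. May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra \textbf{149} (1992), 438--453.

\bibitem[Jat21]{Jatoba}
V.~B. Jatoba, \emph{Strong generators in $\mathbf{D}_{\mathrm{perf}}(X)$ for schemes with a separator}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1957--1971.

\bibitem[Kel65]{Kelly}
G.~M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem[Nee96]{Neeman96}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[Nee21]{Neeman21}
A.~Neeman, \emph{Strong generators in $\mathbf{D}^{\mathrm{perf}}(X)$ and $\mathbf{D}^b_{\mathrm{coh}}(X)$}, Ann. of Math. (2) \textbf{193} (2021), 689--732.

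\bibitem[Rou08]{Rouquier}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TT90]{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Progr. Math. \textbf{88}, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
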